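\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Isopolar obstacles and transplantation in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P25, Secondary 58J53, 35R30}

\begin{abstract}
In $\rr^n$ with its flat metric, $n\geq 2$, we construct continuous families
of pairwise non-congruent obstacles with the same resonances, counted with
multiplicity, and the same scattering phase. For $n\geq 3$ they can be chosen
star-shaped. The obstacles are sound-soft except for one sound-hard flat
screen, and their scattering matrices are conjugate by a linear combination
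of Euclidean motions. We then prove that no such construction exists with
the Dirichlet condition alone: two sound-soft obstacles, made of a solid
part and finitely many flat screens, are congruent as soon as an invertible
finite combination of motions intertwines their scattering matrices.
\end{abstract}
\maketitle

\section{Introduction}

This note deals with the exterior form of Kac's question \cite{K}: do the
resonances, or the scattering phase, of an obstacle in $\rr^n$ determine it
up to congruence? We show that the answer is negative when mixed
Dirichlet--Neumann conditions and screens are allowed, and that
transplantation cannot give a counterexample for the Dirichlet condition.

The known results for obstacles are positive. Hassell and Zworski \cite{HZ}
proved that the Dirichlet resonances characterize the ball among connected
smooth obstacles in $\rr^3$. Christiansen \cite{C} treated the Neumann
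condition in all odd dimensions $n\geq3$, and Zelditch \cite{Z} a class of
symmetric analytic plane obstacles. The known isopolar and isophasal examples
change the metric or the ambient manifold, see Guillop\'e--Zworski \cite{GZ},
Brooks--Perry \cite{BP} and Gordon--Perry \cite{GP}. For the isospectral drums
of Gordon--Webb--Wolpert \cite{GWW}, the work of Okada, Shudo, Tasaki and
Harayama \cite{OSTH} indicates that the exteriors have different resonances.
We know of no earlier statement of a counterexample for compact obstacles in
flat $\rr^n$.

Let $n\geq2$. A \textsl{flat screen} is the closure of a non-empty, bounded,
relatively open subset of a hyperplane. An \textsl{obstacle} is a pair
$\mc O=(D,B)$ of compact sets such that
\begin{itemize}
\item the sound-soft part $D$ is the union of the closure of its interior
(possibly empty) and of finitely many flat screens,
\item the sound-hard part $B$ is a flat screen or is empty,
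\item $\rr^n\setminus(D\cup B)$ is connected.
\end{itemize}
When $B=\emptyset$ we call the obstacle \textsl{sound-soft} and identify it
with $D$. Let $\mc V(D,B)$ be the closure in $H^1(\rr^n\setminus B)$ of the
functions vanishing near $D$. The Laplacian $P_{\mc O}$ is the self-adjoint
operator on $L^2(\rr^n\setminus D)$ given by the form $\int|\nabla u|^2$ on
$\mc V(D,B)$. It carries the Dirichlet condition on $D$ and the Neumann
condition on both faces of $B\setminus D$.

The resolvent $R_{\mc O}(\la)=(P_{\mc O}-\la^2)^{-1}$, defined for $\Im\la>0$,
continues meromorphically as a map $L^2_{\rm comp}\to L^2_{\rm loc}$, to $\cc$
if $n$ is odd and to the logarithmic cover of $\cc\setminus\{0\}$ if $n$ is
even. Its poles are the \textsl{resonances}, with multiplicity
\[m_{\mc O}(\la_0):=\operatorname{rank}\operatorname{Res}_{\la_0}
\big(2\la R_{\mc O}(\la)\big).\]
For $\la>0$ the scattering matrix $S_{\mc O}(\la)$ is a unitary operator on
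$L^2(S^{n-1})$, and the \textsl{scattering phase} is the argument of
$\det S_{\mc O}(\la)$.

\begin{theo}\label{examples}
In each of the two families below, the sets $D\cup B$ are pairwise
non-congruent, while the resonances, their multiplicities, the unitary
equivalence class of each $S_{\mc O}(\la)$ and the function
$\det S_{\mc O}(\la)$ do not depend on the parameter. By a disc we mean a
closed $(n-1)$-dimensional ball in $\{x_n=0\}$.

\textup{(i)} Let $n\geq3$ and $\theta\in[\pi/2,\pi]$. The set $D$ is the union
of the closed unit ball of $\rr^n$ and of the disc of radius $1/4$ centered at
$(\cos\theta,\sin\theta,0,\dots,0)$, and $B$ is the disc of radius $1/4$
centered at $(1,0,\dots,0)$. These obstacles are star-shaped.

\textup{(ii)} Let $n\geq2$ and $t>2$. The sets $D$ and $B$ are the discs of
radius $1$ centered at $(t,0,\dots,0)$ and at $0$.
\end{theo}

To describe the mechanism, let the group $E(n)$ of all isometries of $\rr^n$
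act on functions by $gu=u\circ g^{-1}$. For a finite sum $U=\sum c_g\,g$ we
set $U^*=\sum\overline{c_g}\,g^{-1}$. We call $U$ \textsl{invertible} if
$UV=VU=1$ for some $V=\sum v_g\,g$ with $\sum|v_g|<\infty$, the product being
convolution on the discrete group $E(n)$. For $\la>0$ and $gx=Qx+t$, the
formula
\[(\pi_\la(g)F)(\omega)=e^{-i\la\omega\cdot t}F(Q^{-1}\omega)\]
defines a unitary representation of $E(n)$ on $L^2(S^{n-1})$. A
\textsl{transplantation} from $\mc O$ to $\mc O'$ is an invertible finite sum
$U$ such that
\begin{equation}\label{transpl}
S_{\mc O'}(\la)\,\pi_\la(U)=\pi_\la(U)\,S_{\mc O}(\la)\qquad
\text{for all }\la>0.
\end{equation}
This is the exterior counterpart of the method of Sunada \cite{Su}, Buser
\cite{Bu} and B\'erard \cite{Be}: near infinity, a wave for $\mc O'$ is a fixed
combination of displaced copies of a wave for $\mc O$. Any two members of a
family in Theorem \ref{examples} are related by a transplantation with at most
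four terms. In contrast, we have the

\begin{theo}\label{rigidity}
Let $K,K'\subset\rr^n$ be sound-soft obstacles, $n\geq2$. If there is a
transplantation from $K$ to $K'$, then $K$ and $K'$ are congruent.
\end{theo}

\textsl{Remark 1}: by family (ii), the resonances and the scattering phase
together do not bound the diameter of an obstacle. In particular an isopolar
class need not be compact modulo motions.

\medskip

\textsl{Remark 2}: Theorem \ref{examples} is elementary. It rests on the
classical fact that a soft plane screen scatters only the waves which are even
with respect to its plane, and a hard one only the odd waves (see Bouwkamp
\cite{Bo}). The resulting independence of coplanar sheets of dual types is
known in electromagnetism (Senior \cite{Se}). For bounded domains, reflections
and mixed conditions were used to produce isospectral examples in
\cite{JLNP,LPP}.

\medskip

\textsl{Remark 3}: Theorem \ref{rigidity} applies in particular to the drums
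of \cite{GWW}, whose exteriors thus admit no transplantation. The difficulty in
its proof comes from the screens. A source carried by a screen is invariant
under a reflection, so the terms of $U$ can cancel in pairs on it, which is
exactly what happens in Theorem \ref{examples}. We control these cancellations
by a trace identity on the group of motions.

\medskip

\textsl{Remark 4}: we do not decide whether two non-congruent smooth obstacles
can have the same resonances under the Dirichlet condition alone.
Theorem \ref{examples} uses screens and both boundary conditions, and
Theorem \ref{rigidity} assumes more than the equality of the resonances.

\section{Background on scattered waves}

An element of $H^1(\rr^n\setminus B)$ is $H^1$ on both sides of the hyperplane
containing $B$, so $\mc V(D,B)$ embeds locally compactly in $L^2$. Hence
$P_{\mc O}$ is a black box Hamiltonian in the sense of Sj\"ostrand--Zworski
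\cite{SZ}, see also \cite[Ch.~4]{DZ}. We use the following standard facts from
this theory. The resolvent continues as stated above, with values locally in
the domain of $P_{\mc O}$. It has no pole in $(0,\infty)$, by Rellich's theorem
and the connectedness of the exterior.

Let $v$ solve $(\Delta+\la^2)v=0$ in $\rr^n$, with $\Im\la>0$ or $\la>0$.
Choose a smooth function $\tilde v$ which equals $v$ near infinity and vanishes
near $D\cup B$. The \textsl{total wave} with incident wave $v$ is
\begin{equation}\label{total}
u_{\mc O}(v):=\tilde v+R_{\mc O}(\la)(\Delta+\la^2)\tilde v,
\end{equation}
extended by $0$ on $D$. It does not depend on $\tilde v$. For $\la>0$ and
$v=\int e^{i\la\omega\cdot x}F(\omega)d\omega$, one has
\[(u_{\mc O}(v)-v)(\rho\omega)=\rho^{-\frac{n-1}2}e^{i\la\rho}
\big((A_{\mc O}(\la)F)(\omega)+o(1)\big),\qquad\rho\to\infty.\]
The operator $A_{\mc O}(\la)$ has a smooth kernel, and
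$S_{\mc O}(\la)=1+c_n(\la)A_{\mc O}(\la)$ with $c_n(\la)\neq0$ independent of
$\mc O$. A motion $g$ acts by $\pi_\la(g)$ both on the densities $F$ and on the
far field patterns of outgoing waves. Therefore (\ref{transpl}) means that,
for every plane wave $v$, the outgoing waves $u_{\mc O'}(Uv)-Uv$ and
$U(u_{\mc O}(v)-v)$ have the same far field pattern.

\medskip

Now let $K$ be a sound-soft obstacle and set
\[\mc H_K:=\{f\in H^{-1}(\rr^n);\ \supp f\subset K\},\qquad
T_K(\la)v:=(\Delta+\la^2)u_K(v)\in\mc H_K.\]
With $R_0(\la)$ the free resolvent, we have
\begin{equation}\label{source}
u_K(v)=v-R_0(\la)T_K(\la)v.
\end{equation}
Indeed $u_K(v)-v\in H^1(\rr^n)$ when $\Im\la>0$, and the case $\la>0$ follows
by continuity. The far field pattern of $R_0(\la)f$ is a non-zero multiple of
$\langle f,e^{-i\la\omega\cdot x}\rangle$. A transplantation $U$ from $K$ to
$K'$ thus satisfies
\begin{equation}\label{ampl}
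\big\langle\big(T_{K'}(\la)U-UT_K(\la)\big)e^{i\la\omega'\cdot x},
e^{-i\la\omega\cdot x}\big\rangle=0,\qquad\omega,\omega'\in S^{n-1},
\end{equation}
for $\la>0$, and by analytic continuation for $\la=i$.

At $\la=i$ we write $T_K=T_K(i)$ and $R_0(i)f=Y*f$, where $Y>0$ is the decaying
fundamental solution of $1-\Delta$. Let $\mc E$ be the complex span of the
functions $e^{\omega\cdot x}$, $\omega\in S^{n-1}$. It is stable under motions
and under conjugation. Put $(f,w)=\langle f,\overline w\rangle$ and give
$\mc H_K$ the Hilbert product $(f,f')_{-1}=(f,Y*f')$. The total wave is locally
an $H^1$ limit of functions vanishing near $K$, so it is annihilated by every
$f\in\mc H_K$. By (\ref{source}),
\begin{equation}\label{riesz}
(f,w)=(f,T_Kw)_{-1},\qquad f\in\mc H_K,\ w\in\mc E.
\end{equation}
Consequently $q_K(v,w):=(T_Kv,w)=(T_Kv,T_Kw)_{-1}$ is a non-negative Hermitian
form on $\mc E$, and (\ref{ampl}) becomes
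\begin{equation}\label{forms}
q_{K'}(Uv,w)=q_K(v,U^*w),\qquad v,w\in\mc E.
\end{equation}
This relation is unchanged when $(K,K',U)$ is replaced by $(K',K,U^*)$. The
proof of Theorem \ref{rigidity} uses only (\ref{forms}) and the invertibility
of $U$, so each of its steps also holds after this replacement.

\section{Isopolar obstacles and transplantations}

\subsection{Soft and hard screens in a mirror}

Let $r$ be the reflection in $\Pi=\{x_n=0\}$ and $p_\pm=\frac12(1\pm r)$. Let
$K$ be the closure of a bounded open set, possibly empty, with $rK=K$. Let
$A,B\subset\Pi$ be disjoint, each of them a flat screen or empty. When
$(K\cup A,B)$ is an obstacle, we index its Laplacian, resolvent and total waves
by $A,B$. All these Laplacians act on $L^2(\rr^n\setminus K)$ and commute with
$r$.

\begin{lem}\label{parity}
We have $p_+\mc V(K\cup A,B)=p_+\mc V(K\cup A,\emptyset)$ and
$p_-\mc V(K\cup A,B)=p_-\mc V(K,B)$. Consequently
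\begin{equation}\label{split}
R_{A,B}(\la)=R_{A,\emptyset}(\la)\,p_++R_{\emptyset,B}(\la)\,p_-.
\end{equation}
\end{lem}
\textsl{Proof}: the projections $p_\pm$ are bounded on $H^1(\rr^n\setminus B)$
and preserve the property of vanishing near $K$, or near $K\cup A$. An even
element of $H^1(\rr^n\setminus B)$ has the same trace on the two sides of
$\Pi$, hence lies in $H^1(\rr^n)$. This gives the first equality.

For the second one, it suffices to show that an odd
$u\in H^1(\rr^n\setminus B)$ which vanishes near $K$ belongs to
$\mc V(K\cup A,B)$. Choose an even $\chi\in C_c^\infty(\rr^n\setminus B)$ equal
to $1$ near $A$. Then $\chi u$ is an odd element of $H^1(\rr^n)$, so its trace
on $\Pi$ is zero, and $\chi u/x_n\in L^2$ by Hardy's inequality. Let
$\eta\in C^\infty(\rr)$ vanish near $0$ and equal $1$ outside $[-1,1]$. The
functions $(1-\chi)u+\eta(x_n/\eps)\chi u$ vanish near $K\cup A$ and tend to
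$u$ in $H^1(\rr^n\setminus B)$ as $\eps\to0$.

Even and odd functions are orthogonal both in $L^2$ and for the Dirichlet
form. This proves (\ref{split}) for $\Im\la>0$, and then for all $\la$ by
continuation.
\qed

\begin{cor}\label{move}
Let $h\in E(n)$ preserve $\Pi$ and $K$. Assume that $hA\cap B=\emptyset$ and
that $\mc O=(K\cup A,B)$ and $\mc O'=(K\cup hA,B)$ are obstacles. Then
$U=hp_++p_-$ is a transplantation from $\mc O$ to $\mc O'$ with $U^*U=UU^*=1$,
and
\[m_{\mc O}=m_{\mc O'},\qquad\det S_{\mc O}=\det S_{\mc O'}.\]
\end{cor}
\textsl{Proof}: since $h$ preserves $\Pi$, it commutes with $r$, so
$U^*U=UU^*=p_++p_-=1$. Clearly $R_{hA,\emptyset}=hR_{A,\emptyset}h^{-1}$, and
(\ref{split}) gives
\begin{equation}\label{conj}
R_{hA,B}(\la)=UR_{A,B}(\la)U^{-1}.
\end{equation}
The operator $U$ is independent of $\la$ and bijective on $L^2_{\rm comp}$ and
on $L^2_{\rm loc}$. The Laurent coefficients of the two resolvents at any point
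are therefore conjugate, and the poles and their multiplicities agree.

In (\ref{total}), take $\tilde v$ vanishing on a large ball. Then $U\tilde v$
is an admissible choice for the incident wave $Uv$ and the obstacle $\mc O'$.
As $U$ commutes with $\Delta$, (\ref{conj}) yields
$u_{\mc O'}(Uv)=Uu_{\mc O}(v)$, which implies (\ref{transpl}). Finally
$\pi_\la(U)$ is unitary, so the determinants agree.
\qed

\medskip

\textsl{Proof of Theorem \ref{examples}}: for (ii), apply Corollary \ref{move}
with $K=\emptyset$ and $h$ a translation along the first axis. The diameter
$t+2$ distinguishes the obstacles.

For (i), take for $K$ the closed unit ball and for $h$ a rotation of the
$(x_1,x_2)$-plane. The two discs are disjoint, since their centers are at
distance at least $\sqrt2$. A ray from the origin which meets one of them
enters it at distance at most $(1-1/16)^{1/2}<1$ from the origin. Hence the
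obstacle is star-shaped and its exterior is connected. An isometry between two
of these sets preserves their interior, which is the open unit ball, so it
fixes the origin. Each set has exactly two points of norm $5/4$, and they make
the angle $\theta$. Different values of $\theta$ thus give non-congruent sets.
\qed

\subsection{Sources of a sound-soft obstacle}

From now on $K,K'$ are sound-soft obstacles and $U=\sum c_g\,g$ is an
invertible finite sum satisfying (\ref{forms}). The next lemma is a range
identity of the kind used in Kirsch's factorization method \cite{Ki}. The
iteration in its proof is the classical one for symmetrizable operators
\cite{L}.

\begin{lem}\label{range}
For each $f\in\mc H_K$ there is $f'\in\mc H_{K'}$ such that $Uf-f'$
annihilates $\mc E$.
\end{lem}
\textsl{Proof}: for $w\in\mc E$ put
\[[w]=q_{K'}(w,w)^{1/2}=\|T_{K'}w\|_{-1},\qquad
\|w\|_*=\sup_xe^{-|x|}\big(|w(x)|+|\nabla w(x)|\big).\]
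By (\ref{riesz}), $[w]\leq C\|w\|_*$. Each motion is bounded for
$\|\cdot\|_*$, so $M=UU^*$ has a finite norm $\Lambda$ for it. By
(\ref{forms}), $q_{K'}(Mv,w)=q_K(U^*v,U^*w)$, so $M$ is symmetric for $q_{K'}$.
The Cauchy--Schwarz inequality gives $[M^kw]^2\leq[w]\,[M^{2k}w]$, and by
induction
\[[Mw]\leq[w]^{1-2^{-j}}[M^{2^j}w]^{2^{-j}}
\leq\Lambda\,[w]^{1-2^{-j}}(C\|w\|_*)^{2^{-j}}.\]
Letting $j\to\infty$ we get $[Mw]\leq\Lambda[w]$, hence
$q_K(U^*w,U^*w)\leq\Lambda[w]^2$. Using (\ref{riesz}) for $K$,
\[|(Uf,w)|=|(f,U^*w)|\leq\Lambda^{1/2}\|f\|_{-1}\|T_{K'}w\|_{-1}.\]
By the Riesz theorem there is $f'\in\mc H_{K'}$ with
$(Uf,w)=(f',T_{K'}w)_{-1}=(f',w)$ for all $w\in\mc E$.
\qed

\begin{lem}\label{isolated}
Let $z\notin K'$ and let $X$ be a finite set with $z\notin X$. For $\eps>0$
small enough, there is no $f\in\mc H_K$ such that $Uf=c\nu+f_1$, where
$c\neq0$, $\nu$ is a non-zero finite positive measure supported within distance
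$\eps$ of $z$, and $f_1$ is supported within distance $\eps$ of $X$.
\end{lem}
\textsl{Proof}: choose $\delta>0$ such that the closed ball of center $z$ and
radius $3\delta$ misses $K'\cup X$. Since $n\geq2$, the open set
$\rr^n\setminus(K'\cup X\cup\{z\})$ is connected. It contains a path going to
infinity from a point at distance $\delta$ from $z$. Take $\eps<\delta$ smaller
than the distance from this path to $X\cup\{z\}$.

Suppose that $f$ exists, and let $f'$ be given by Lemma \ref{range}. The
compactly supported distribution $F=c\nu+f_1-f'$ annihilates all the functions
$e^{\omega\cdot x}$. Integrating in $\omega$ against a spherical harmonic
$Y_l$ of degree $l$, we see that $F$ annihilates
$|x|^{1-n/2}I_{l+n/2-1}(|x|)Y_l(x/|x|)$. For $|y|$ large, the addition theorem
for Bessel functions expands $x\mapsto Y(y-x)$ in these functions near
$\supp F$. Hence $Y*F=0$ near infinity. By analyticity $Y*F$ vanishes along the
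path, and then on the shell $\eps<|x-z|<2\delta$.

On this shell $cY*\nu$ coincides with $Y*(f'-f_1)$, which solves
$(1-\Delta)u=0$ in the whole ball $|x-z|<2\delta$. The restriction of $cY*\nu$
to $|x-z|>\eps$ thus extends to a solution in $\rr^n$ tending to $0$ at
infinity. It vanishes by the maximum principle, contradicting $Y*\nu>0$.
\qed

\medskip

Let $K_0$ and $K_0'$ be the closures of the interiors of $K$ and $K'$.

\begin{cor}\label{solid}
If $c_g\neq0$, then $gK_0=K_0'$.
\end{cor}
\textsl{Proof}: let $y$ be an interior point of $K$ whose images under the
finitely many motions occurring in $U$ are distinct. Such points are dense in
$K_0$. Lemma \ref{isolated}, applied to the Lebesgue measure $f$ of a small
ball around $y$, shows that $gy\in K'$. So $gK_0\subset K'$, and $g$ maps the
interior of $K$ into that of $K'$. The same argument for $(K',K,U^*)$ gives the
reverse inclusion.
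\qed

\medskip

Pick $g_0$ with $c_{g_0}\neq0$ and replace $K'$ by $g_0^{-1}K'$ and $U$ by
$g_0^{-1}U$. This preserves (\ref{forms}) and the invertibility. We can thus
assume that $K_0=K_0'$ and that $U$ is supported in the closed subgroup
\[G:=\{g\in E(n);\ gK_0=K_0\}.\]
The inverse $V$ is then supported in $G$ too, since its restriction to $G$ is
already an inverse of $U$. We let $U$, $U^*$ and $V$ act on $\ell^2(G)$ by left
convolution, so that $U\delta_g=\sum_bc_b\,\delta_{bg}$.

Let $H$ be a hyperplane and $C\subset H$ a non-empty finite union of closed
balls of $H$. Denote by $r_H$ the reflection in $H$, and put
\begin{equation}\label{sets}
W=\{1,r_H\}\cap G,\qquad\mc S=\{g\in G;\ gC\subset K\},\qquad
\mc S'=\{g\in G;\ gC\subset K'\}.
\end{equation}
The sets $\mc S$ and $\mc S'$ are compact and invariant under right
multiplication by $W$. The formula
\begin{equation}\label{proj}
(\mc P\varphi)(g)=\mathbf 1_{\mc S}(g)\,\frac1{|W|}\sum_{w\in W}\varphi(gw)
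\end{equation}
defines the orthogonal projection of $\ell^2(G)$ onto the right $W$-invariant
functions supported in $\mc S$. We define $\mc P'$ in the same way from
$\mc S'$.

\begin{lem}\label{intertwine}
We have $U\mc P=\mc P'U$.
\end{lem}
\textsl{Proof}: let $\varphi$ be a finitely supported function in the range of
$\mc P$. Then $\psi=U\varphi$ is finitely supported and right $W$-invariant.
Suppose that $\psi(h)\neq0$ for some $h\notin\mc S'$. The points $y$ in the
relative interior of $C$ with $hy\notin K'$ form a non-empty open subset of
$H$. A motion other than $1$ and $r_H$ fixes at most a proper affine subspace
of $H$. We can therefore choose such a $y$ so that, for $k\in\supp\psi$, the
equality $ky=hy$ holds only when $k\in hW$.

Let $\mu$ be the surface measure of a small ball of $H$ centered at $y$. It
belongs to $H^{-1}(\rr^n)$ by the trace theorem and is fixed by $W$. Then
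$f=\sum_g\varphi(g)\,g\mu$ lies in $\mc H_K$, and
\[Uf=\sum_k\psi(k)\,k\mu=|W|\psi(h)\,h\mu+\sum_{k\notin hW}\psi(k)\,k\mu.\]
This contradicts Lemma \ref{isolated} with $z=hy$. So $\psi$ is in the range of
$\mc P'$, and by density $U\mc P=\mc P'U\mc P$. The same argument for
$(K',K,U^*)$ gives $U^*\mc P'=\mc PU^*\mc P'$, whose adjoint is
$\mc P'U=\mc P'U\mc P$.
\qed

\subsection{A trace identity}

Lemma \ref{intertwine} treats one screen at a time, whereas we need a single
motion which carries all the screens of $K$ into $K'$. We shall obtain it from
the product of the projections (\ref{proj}), taken in a suitable order. The
next lemma is a Euclidean version of the familiar fact that deleting letters
from a reduced word in a Coxeter group gives a shorter element.

\begin{lem}\label{fold}
Finitely many distinct hyperplanes can be numbered $H_1,\dots,H_N$ so that
$r_{H_{i_1}}\cdots r_{H_{i_k}}\neq1$ whenever $k\geq1$ and $i_1<\dots<i_k$.
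\end{lem}
\textsl{Proof}: choose a segment $[p,q]$ which crosses all the hyperplanes
transversally, at distinct interior points $x_1,\dots,x_N$, numbered from $p$
to $q$. Write $r_j=r_{H_j}$. The polygonal path with vertices
\[p,\quad x_{i_1},\quad r_{i_1}x_{i_2},\quad\dots,\quad
r_{i_1}\cdots r_{i_{k-1}}x_{i_k},\quad r_{i_1}\cdots r_{i_k}q\]
has length $|p-q|$, because $r_j$ fixes $x_j$. By transversality it changes
direction at $x_{i_1}$. Its endpoint is therefore strictly closer to $p$ than
$q$ is.
\qed

\medskip

For a hyperplane $H$, let $\Sigma_H$ be the relative interior of $K\cap H$ in
$H$, with $K_0$ removed. The set $K\setminus K_0$ is covered by finitely many
hyperplanes, so $\Sigma_H\neq\emptyset$ for only finitely many $H$. We number
them $H_1,\dots,H_N$ as in Lemma \ref{fold} and write $\Sigma_j=\Sigma_{H_j}$.
By the definition of an obstacle,
\begin{equation}\label{cover}
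K=K_0\cup\overline{\Sigma_1}\cup\dots\cup\overline{\Sigma_N}.
\end{equation}

\begin{lem}\label{trace}
Assume $N\geq1$, and for each $j$ let $C_j\subset\Sigma_j$ be a non-empty
finite union of closed balls of $H_j$. Then there is $g\in G$ such that
$gC_j\subset K'$ for all $j$.
\end{lem}
\textsl{Proof}: let $W_j,\mc S_j,\mc S_j',\mc P_j,\mc P_j'$ be attached to
$(H_j,C_j)$ by (\ref{sets}) and (\ref{proj}), and put
\[Z=\mc P_1\cdots\mc P_N,\qquad Z'=\mc P_1'\cdots\mc P_N',\qquad
\kappa=\prod_j|W_j|^{-1}.\]
By Lemma \ref{intertwine}, $Z=VZ'U$. Explicitly,
\begin{equation}\label{walk}
(Z'\varphi)(g)=\kappa\sum_{w_1\in W_1,\dots,w_N\in W_N}
\Big(\prod_{j=1}^N\mathbf 1_{\mc S_j'}(gw_1\cdots w_{j-1})\Big)
\varphi(gw_1\cdots w_N),
\end{equation}
and similarly for $Z$. The matrix entries $Z(g,k)$ and $Z'(g,k)$ are thus Borel
functions on $G\times G$ with values in $[0,1]$. By Lemma \ref{fold}, the
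product $w_1\cdots w_N$ equals $1$ only if every $w_j$ does. Hence
\begin{equation}\label{diag}
Z(g,g)=\kappa\,\mathbf 1_{\mc S_1\cap\dots\cap\mc S_N}(g),\qquad
Z'(g,g)=\kappa\,\mathbf 1_{\mc S_1'\cap\dots\cap\mc S_N'}(g).
\end{equation}

These operators need not be of trace class, so we integrate their diagonals
against a suitable measure. Consider the closed subgroup
\[L:=\{l\in G;\ lH_j=H_j\text{ for }j=1,\dots,N\}.\]
Transport a left Haar measure of $L$ to each left coset $gL$, and let $\sigma$
be the sum of these measures over all cosets. It is a Borel measure on $G$,
invariant under left translations. A compact set contained in finitely many
cosets has finite measure.

We claim that the set $E'$ of those $g$ for which $Z'(g,\cdot)\neq0$ has finite
measure. It is contained in the compact set $\mc S_1'$. If $k\in\mc S_j'$, then
$kC_j$ misses $kK_0=K_0'$, so it lies in the union of the screens of $K'$, and
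$kH_j$ is one of the finitely many hyperplanes which carry them. Now fix
$w_1,\dots,w_N$ and put $\tilde H_j=w_1\cdots w_{j-1}H_j$. If the corresponding
product in (\ref{walk}) is non-zero, the tuple
$(g\tilde H_1,\dots,g\tilde H_N)$ belongs to a fixed finite set. Moreover the
stabilizer of $(\tilde H_1,\dots,\tilde H_N)$ in $G$ is $L$. Indeed, a motion
preserving $H_1,\dots,H_{j-1}$ commutes with $w_1,\dots,w_{j-1}$, so it
preserves $\tilde H_j$ if and only if it preserves $H_j$, and one concludes by
induction on $j$. Thus $E'$ meets finitely many left cosets of $L$, and
$\sigma(E')<\infty$.

For $k\in G$ set
\[t(k):=\int_GZ'(g,kg)\,d\sigma(g),\qquad0\leq t(k)\leq\sigma(E').\]
The identity $Z=VZ'U$ gives $Z(g,g)=\sum_{a,b}v_a\,c_b\,Z'(a^{-1}g,bg)$. Since
$\sum|v_a|<\infty$, we can integrate term by term. The left invariance of
$\sigma$ and the relation $UV=1$ yield
\[\int_GZ(g,g)\,d\sigma(g)=\sum_{a,b}c_b\,v_a\,t(ba)=t(1)
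=\int_GZ'(g,g)\,d\sigma(g).\]
In view of (\ref{diag}), this says that
\[\sigma(\mc S_1\cap\dots\cap\mc S_N)=\sigma(\mc S_1'\cap\dots\cap\mc S_N').\]
Each $C_j$ is a compact subset of the relatively open set
$\Sigma_j\subset H_j$, so the intersection on the left contains a neighbourhood
of $1$ in $L$ and has positive measure. The intersection on the right is
therefore not empty.
\qed

\medskip

\textsl{Proof of Theorem \ref{rigidity}}: we keep the normalization made after
Corollary \ref{solid}, and first show that some motion maps $K$ into $K'$. If
$N=0$, then $K=K_0=K_0'\subset K'$. Otherwise, exhaust each $\Sigma_j$ by an
increasing sequence $(C_j^m)_m$ of finite unions of closed balls. By
Lemma \ref{trace}, the sets
\[\{g\in G;\ gC_j^m\subset K'\text{ for }j=1,\dots,N\}\]
are non-empty. They are compact and decrease with $m$, so they have a common
element $g$. Since $K'$ is closed and $gK_0=K_0'$, (\ref{cover}) gives
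$gK\subset K'$.

The same argument for $(K',K,U^*)$ gives a motion $g'$ with $g'K'\subset K$.
The isometry $g'g$ maps the compact set $K$ into itself, hence onto itself.
Therefore $K=g'gK\subset g'K'\subset K$, that is $K=g'K'$.
\qed

\end{document}
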